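\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\CHM}{\mathbf{CHM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Hom}{Hom}
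\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator*{\colim}{colim}

\title[Motivic spectra, motives and real \'etale sheaves]{On the integral comparison of motivic spectra with motives and real \'etale sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With rational coefficients, the stable motivic homotopy category of a scheme is the product of its category of motives and the derived category of its real scheme. We prove two integral forms of this fact in characteristic zero. First, if the residue fields have finite virtual $2$-cohomological dimension, a motivic spectrum is constructible if and only if it is bounded and its motive and real \'etale realization are constructible. Second, for rational algebraic $K$-theory and for all finitary truncating invariants, constructible motivic spectra are glued from motives and real \'etale sheaves along real \'etale sheaves modulo $2$. We determine the integral Grothendieck group up to a $2$-primary error term, which vanishes for real surfaces and for curves over number fields. We also characterize the real \'etale sheaves that come from constructible motivic spectra.
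\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a noetherian scheme of finite dimension. Its real scheme $X_r$ is the spectral space of pairs formed by a point of $X$ and an ordering of the residue field. Theorems of Morel, Cisinski--D\'eglise (\cite[Theorem 16.2.13]{CD}) and Bachmann (\cite[Theorem 35]{Ba1}) combine into an equivalence
\begin{align}\label{eq:dec}
\SH(X,\Q)\simeq\DM(X,\Q)\times D(X_r,\Q).
\end{align}
Jin used it to study the subcategory $\SH_c(X,\Q)$ of constructible objects. He showed that the constructible objects of $D(X_r,\Lambda)$ are the complexes which are constant and perfect along a finite constructible stratification (\cite[Theorem 2.10]{Jin}). For $X$ excellent and separated he deduced the formula
\begin{align}\label{eq:jin}
K_0(\SH_c(X,\Q))\simeq K_0^\oplus(\CHM(X,\Q))\oplus\Cons(X_r,\Z)
\end{align}
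in terms of Chow motives and constructible functions (\cite[Corollary 2.19]{Jin}).

\subsection{}\label{num:square}
We ask the same questions with integral coefficients: which motivic spectra are constructible, and what is their $K$-theory? The tools behind \eqref{eq:jin} are not available here. The category $\SH(X)$ is not a product. It has no Chow weight structure either, even over a field, because the Hopf map $\eta$ is nonzero (see \cite{Bo2}).

From now on $X$ is a $\Q$-scheme. Bachmann's theorem identifies $\SH(X)[\rho^{-1}]$, where $\rho=[-1]$, with the category $\SH(X_r)$ of sheaves of spectra on $X_r$. In particular $\SH(\Q)[\rho^{-1}]$ is the category of spectra, so a commutative ring $\Lambda$ defines an $E_\infty$-ring $\Lambda_r$ in $\SH(\Q)$. The ring spectrum $H\Z[\rho^{-1}]$ is connective, with $\pi_0=\colim_nK_n^M(\Q)=\F_2$. Truncation therefore gives a map $H\Z\to(\F_2)_r$. Taking constructible modules over $\one$, $\Z_r$, $H\Z$ and $(\F_2)_r$, we obtain a commutative square
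\begin{align}\label{eq:square}
\begin{CD}
\SH_c(X) @>r>> D_c(X_r,\Z)\\
@VMVV @VVV\\
\DM_c(X) @>>> D_c(X_r,\F_2).
\end{CD}
\end{align}
With rational coefficients the lower right corner vanishes, and \eqref{eq:dec} says that the square is cartesian. Integrally it is not cartesian. We show that it nevertheless answers the first question and most of the second.

\subsection{}
In Section~\ref{sec:cons} we treat constructibility. Call a motivic spectrum \emph{bounded} if it becomes very effective after a shift and a twist (Definition~\ref{def:bounded}).

\begin{theorem}[See Theorem~\ref{th:cons}]
Assume that the residue fields of $X$ have finite virtual $2$-cohomological dimension. Then $E\in\SH(X)$ is constructible if and only if it is bounded, its motive $M(E)$ is constructible, and $r(E)$ is constant and perfect along a finite constructible stratification of $X_r$.
\end{theorem}

This is the motivic form of the fact that a bounded below spectrum with finitely generated total homology is finite. The closest earlier results are the conservativity theorems of Bachmann (\cite{Ba2}) and Bondarko (\cite{Bo2}), which use motives and real realizations to detect whether a spectrum over a field is zero.

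\subsection{}
In Section~\ref{sec:K} we turn to algebraic $K$-theory, which for motivic spaces and spectra was first considered by R\"ondigs (\cite{Ron}).

\begin{theorem}[See Theorem~\ref{th:square} and Corollary~\ref{cor:KQ}]
The square \eqref{eq:square} becomes cartesian after applying $K\otimes\Q$ or any finitary truncating invariant. In particular, for $n\geqslant1$,
\begin{align}
K_n(\SH_c(X))_\Q\simeq K_n(\DM_c(X))_\Q\oplus\Cons(X_r,K_n(\Z)_\Q).
\end{align}
\end{theorem}

In degrees $\leqslant0$ we obtain an integral statement. Let $\Alg(X_r)\subset\Cons(X_r,\Z)$ be the ring of \emph{algebraically constructible} functions. These are the functions which over every point of $X$ are the signature of a quadratic form. For real varieties they are the functions of McCrory--Parusi\'nski (\cite{MP}).

\begin{theorem}[See Theorem~\ref{th:K0} and Corollary~\ref{cor:chow}]\label{th:introK0}
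The functor $M$ induces isomorphisms on all negative $K$-groups, and there is an exact sequence
\begin{align}
\Pic(\Alg(X_r))\to K_0(\SH_c(X))\to K_0(\DM_c(X))\to0
\end{align}
whose first term is $2$-primary torsion. If $X$ is a variety of dimension $\leqslant2$ over a real closed field, or of dimension $\leqslant1$ over a number field, then
\begin{align}
K_0(\SH_c(X))\simeq K_0^\oplus(\CHM(X,\Z)).
\end{align}
\end{theorem}

So the summand $\Cons(X_r,\Z)$ of \eqref{eq:jin} has no integral counterpart. It arises from idempotents which exist only after inverting $2$. Rationally, the real scheme contributes to the $K$-theory of $\SH_c(X)$ exactly in the degrees $5,9,13,\dots$. The functions and sheaves on $X_r$ which do come from $\SH_c(X)$ are described in Theorem~\ref{th:lift}: a constructible sheaf of spectra on $X_r$ is the realization of a constructible motivic spectrum if and only if its local Euler--Poincar\'e index is algebraically constructible.

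Two questions are not settled here. We do not decide whether the first map in Theorem~\ref{th:introK0} is injective, so in higher real dimension the kernel of $M$ on $K_0$ is bounded but not computed. We also prove nothing at points of positive characteristic.

\subsection{}
Both main results rest on Section~\ref{sec:filt}. Over a field, we filter $\SH_c$ by the dimension of varieties, starting from the subcategory generated by the unit alone. Each graded piece has generators with connective mapping spectra. On every piece except the first, $M$ is a nilpotent extension. The difference between spectra and motives is thus concentrated in the Grothendieck--Witt ring, where it can be computed.

Correspondences modulo lower dimension go back to Beilinson (\cite{Bei}), and the connectivity of maps between generic points underlies Bondarko's Gersten weight structure (\cite{Bo1}). The identity $I^{m}=2I^{m-1}$ was used to control $\eta$ over real fields in \cite{Ba2} and \cite{Bo2}. The $K$-theory of nilpotent extensions of weighted categories is studied by Elmanto--Sosnilo (\cite{ES}).

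\subsection{Conventions and notations}\label{num:conv}
All schemes are noetherian $\Q$-schemes of finite dimension. For a field $K$ we write $\vcd(K)$ for the $2$-cohomological dimension of $K(\sqrt{-1})$. We work with $\infty$-categories, $\Hom$ denotes homotopy classes of maps, and $K$-theory is nonconnective.

The category $\DM(X)$ is that of modules over the pullback of $H\Z\in\SH(\Q)$. Over a field it is Voevodsky's category (\cite{RO}). Let $\mathcal T(X)$ be the category of modules in $\SH(X)$ over an $E_\infty$-ring of $\SH(\Q)$. Its constructible objects are its compact objects. We use two standard properties (\cite[\S\S2.3, 4.3, 7.2]{CD}).
\begin{enumerate}
\item \emph{Localization.} For a closed immersion $i$ with open complement $j$ there is a cofiber sequence $j_!j^*\to\mathrm{id}\to i_*i^*$. The functors $j_!$ and $i_*$ are fully faithful, and all four functors preserve constructible objects.
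\item \emph{Continuity.} If $X=\lim X_\alpha$ with affine transition maps, then $\mathcal T_c(X)=\colim\mathcal T_c(X_\alpha)$. Moreover $\Hom(C_{|X},E_{|X})=\colim\Hom(C_{|X_\alpha},E_{|X_\alpha})$ for $C$ constructible and $E$ arbitrary.
\end{enumerate}

\section{The dimension filtration}\label{sec:filt}

In this section $k$ is a field of characteristic $0$ with $\vcd(k)<\infty$. The letter $K$ denotes a finitely generated extension of $k$, so $\vcd(K)<\infty$. We write $Y$ for the profinite space of orderings of $k$, and $C(Y,\Lambda)$ for the ring of locally constant functions. The category $\SH(Y)$ is generated by its unit, and $D(Y,\Lambda)=D(C(Y,\Lambda))$.

\subsection{}\label{num:recall}
For $U$ smooth over $k$, put $U\{j\}=\Sigma^\infty_+U\otimes\mathbb G_m^{\otimes j}$. We use Morel's homotopy $t$-structure (\cite[\S5.2]{Mo1}), for which the $U\{j\}$ are connective. The homotopy modules of a spectrum $E$ have sections
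\begin{align}
\pi_n(E)_m(K)=\colim_{k(U)=K}\Hom(U\{-m\}[n],E).
\end{align}
The functors $F\mapsto F_m(K)$ on homotopy modules are exact and jointly conservative. The ring $K^{MW}_*(k)$ acts on $F_*(K)$, with $\eta$ in degree $-1$ and $\rho$ in degree $1$. The hyperbolic element $h$ satisfies $\eta h=0$. We put
\begin{align}
\theta=\eta\rho\in GW(k)=\Hom(\one,\one).
\end{align}
We use the following facts.
\begin{enumerate}
\item The heart of $\DM(k)$ is the category of homotopy modules killed by $\eta$ (\cite{Deg}). If $E$ is connective, so is $M(E)$, and $\pi_0M(E)=\pi_0(E)/\eta$ (the Hurewicz theorem of \cite{Ba2}).
\item The \textbf{very effective} spectra are those generated by the $U\{0\}$ under colimits and extensions. An effective spectrum $E$ is very effective if and only if it is connective, if and only if $\pi_n(E)_0=0$ for $n<0$ (\cite[Proposition 4]{Ba3}).
\item If $L$ is a field of characteristic $0$ and $m>\vcd(L)$, then $I^m(L(\sqrt{-1}))=0$ by the Milnor conjecture. Hence $I^m(L)=2I^{m-1}(L)$, and this group is torsion-free (\cite[Corollary 35.27]{EKM}).
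\end{enumerate}

\begin{lemma}\label{lm:div}
Let $F$ be a quotient of $\pi_0(B)$, where $B$ is very effective, and let $c=\vcd(K)$. Then
\begin{align}
\eta^nF_{i+n}(K)\subset\theta^NF_i(K)\qquad\text{whenever } n\geqslant N+\max(c-i,0).
\end{align}
\end{lemma}
\begin{proof}
It suffices to show that
\begin{align}\label{eq:hrho}
F_m(K)=hF_m(K)+\rho F_{m-1}(K)\qquad\text{for } m>c.
\end{align}
Indeed this gives $\eta F_m(K)=\theta F_{m-1}(K)$ for $m>c$, which we apply $N$ times.

Condition \eqref{eq:hrho} is the vanishing of a right exact functor of $F$ which commutes with sums. So it passes to quotients. Moreover, the connective spectra $B$ such that $\pi_0(B)$ satisfies it form a class which is closed under colimits and extensions and contains all $1$-connective spectra. We show by induction on $d=\dim U$ that this class contains $U\{j\}$ for $j\geqslant0$. We may assume $U$ connected and quasi-projective, since $\pi_0$ takes a Zariski cover to an epimorphism.

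Suppose first that $U$ is projective. By Atiyah duality, $\pi_0(U\{j\})_m(K)$ is a cohomotopy group of the Thom spectrum of $-T_{U_K}$. Since $\one$ is connective and $U_K$ has Nisnevich cohomological dimension $\leqslant d$, this group is
\begin{align}
H^d(U_K,K^{MW}_{d+j+m}(\omega))
\end{align}
(compare \cite{AH}). By the Rost--Schmid resolution (\cite[Chapter 5]{Mo3}), it is a quotient of $\bigoplus_xK^{MW}_{j+m}(K(x))$, where $x$ runs over the closed points of $U_K$. This is compatible with the action of $K_*^{MW}(k)$. For a field $L$ we have $K^{MW}_*(L)/h\simeq I^*(L)$, with $\rho$ corresponding to $\pm2$ (\cite{Mo2}). So \eqref{eq:hrho} follows from \ref{num:recall}(3).

In general choose a smooth projective compactification $\bar U$. Stratify the boundary by smooth schemes $Z$ with trivial normal bundle. By homotopy purity, the fiber of $U\{j\}\to\bar U\{j\}$ is an iterated extension of spectra $Z\{j+e\}[e-1]$ with $e\geqslant1$ and $\dim Z<d$. These lie in the class by induction.
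\end{proof}

\subsection{}\label{num:filt}
Fix a set of twists $J$, equal to $\Z$ or to $\mathbb N$. For $d\geqslant0$ let $\cC_d\subset\SH_c(k)$ be the thick subcategory generated by the $U\{j\}$ with $\dim U\leqslant d$ and $j\in J$. Let $\cC_{-1}$ be the thick subcategory generated by $\one$ alone. We call the listed objects the \textbf{generators} of $\cC_d$.

Let $\cN_d$ be the localizing subcategory generated by $\cC_d$, and let $L_d$ be the localization functor with kernel $\cN_d$. A spectrum is \textbf{$d$-local} if it is right orthogonal to $\cC_d$. The motives of the generators define $\cC'_d$, $\cN'_d$ and $L'_d$ in $\DM(k)$. By \cite[Theorem 2.1]{Nee}, $\cC_d/\cC_{d-1}$ is a full subcategory of the compact objects of $\SH(k)/\cN_{d-1}$, and similarly for motives.

\begin{lemma}\label{lm:orth}
Let $d\geqslant0$ and $E\in\SH(k)$.
\begin{enumerate}
\item If $E$ is $(d-1)$-local, $U$ is connected of dimension $d$ and $j\in J$, then
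\[\Hom(U\{j\}[n],E)=\pi_n(E)_{-j}(k(U)).\]
\item $E$ is $d$-local if and only if $\pi_n(E)_{-j}(K)=0$ for all $n\in\Z$, all $j\in J$ and all $K$ of transcendence degree $\leqslant d$.
\end{enumerate}
Moreover $E$ is $(-1)$-local if and only if $\pi_n(E)_0(k)=0$ for all $n$.
\end{lemma}
\begin{proof}
The last statement is the definition. For $d=0$ the formula in (1) holds for every $E$, which also gives (2). Let $d\geqslant1$ and let $V\subset U$ be a dense open subscheme. By homotopy purity the cofiber of $V\{j\}\to U\{j\}$ lies in $\cC_{d-1}$. This gives (1), and (2) follows by induction on $d$.
\end{proof}

In particular a quotient of a $d$-local homotopy module is $d$-local.

\begin{lemma}\label{lm:loc}
Let $d\geqslant-1$ and let $B\in\SH(k)$ be connective. Then $L_dB$ and $L'_dM(B)$ are connective, the map $\pi_0(B)\to\pi_0(L_dB)$ is surjective, and
\begin{align}\label{eq:hur}
\pi_0(L'_dM(B))=\pi_0(L_dB)/\eta.
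\end{align}
\end{lemma}
\begin{proof}
Put $B_0=B$. Let $B_{m+1}$ be the cofiber of the sum of all maps $P[n]\to B_m$, where $P$ is a generator of $\cC_d$ and $n\geqslant0$. The colimit $B_\infty$ is connective. The groups which test $d$-locality of $B_\infty$ in Lemma~\ref{lm:orth} vanish for $n\geqslant0$ by construction, and for $n<0$ by connectivity. Hence $B_\infty=L_dB$.

By the same lemma $\pi_0(B_1)$ is already $d$-local, so the later steps do not change $\pi_0$. Any map from $\pi_0(B)$ to a $d$-local homotopy module factors through $\pi_0(B_1)$. Thus $\pi_0(L_dB)$ is the largest $d$-local quotient of $\pi_0(B)$.

The same construction works in $\DM(k)$. By \ref{num:recall}(1) it shows that $\pi_0(L'_dM(B))$ is the largest quotient of $\pi_0(B)$ which is $d$-local and killed by $\eta$. This is $\pi_0(L_dB)/\eta$.
\end{proof}

The next lemma is where real \'etale cohomology enters, and it is the reason for starting the filtration with $\cC_{-1}$.

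\begin{lemma}\label{lm:theta}
For every $P\in\SH_c(k)$, the endomorphism $\theta$ of $P$ is nilpotent in $\SH(k)/\cN_{-1}$.
\end{lemma}
\begin{proof}
Inverting $\theta$ inverts $\rho$, and $\SH(k)[\rho^{-1}]\simeq\SH(Y)$ is generated by its unit. So $P[\theta^{-1}]$ lies in the localizing subcategory generated by $\one[\theta^{-1}]$. Since $\theta$ has degree $0$, the spectrum $\one[\theta^{-1}]$ is a colimit of copies of $\one$. Hence $P[\theta^{-1}]$ vanishes in $\SH(k)/\cN_{-1}$, where $P$ is compact.
\end{proof}

\begin{proposition}\label{prop:key}
Let $d\geqslant0$. Let $\cP$ be the category of finite sums of generators of $\cC_d$, viewed in $\SH(k)/\cN_{d-1}$. Let $\cP'$ be the category of their motives, viewed in $\DM(k)/\cN'_{d-1}$.
\begin{enumerate}
\item The mapping spectra of $\cP$ and $\cP'$ are connective.
\item On mapping spectra, $M:\cP\to\cP'$ is a rational equivalence and is surjective on $\pi_0$.
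\item Let $\fJ$ be the ideal of morphisms killed by $M$. Given $P\in\cP$ and $a\geqslant0$, there is $n$ such that $\fJ^n(P,Q)=0$ for every sum $Q$ of generators with twists $\geqslant-a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $L=L_{d-1}$ and $L'=L'_{d-1}$. We may assume $P=U\{j\}$, with $U$ connected of dimension $d$ and function field $K$. By Lemma~\ref{lm:orth}, the two mapping spectra from $P$ to $Q$ have homotopy groups
\begin{align}
\pi_n(LQ)_{-j}(K)\qquad\text{and}\qquad\pi_n(L'M(Q))_{-j}(K).
\end{align}
Lemma~\ref{lm:loc} now gives (1) and the surjectivity in (2). Rationally, $M$ is the projection to the first factor of \eqref{eq:dec}. The second factor is generated by a summand of $\one\otimes\Q$, so it lies in $\cN_{d-1}$. This completes (2).

By \eqref{eq:hur}, a morphism $Q'\to Q''$ in $\fJ$ maps $\pi_0(LQ')$ into $\eta\,\pi_0(LQ'')$. Put $F=\pi_0(LQ)$. Following the identity of $P$ through a composite of $n$ such morphisms, we get
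\begin{align}
\fJ^n(P,Q)\subset\eta^nF_{n-j}(K)\subset F_{-j}(K)=\Hom(P,LQ).
\end{align}
By Lemma~\ref{lm:theta} there is $N$, depending only on $P$, such that $\theta^N$ kills $\Hom(P,LQ)$. The spectrum $Q\otimes\mathbb G_m^{\otimes a}$ is very effective, and $F$ is a quotient of $\pi_0(Q)$. So Lemma~\ref{lm:div} gives $\eta^nF_{n-j}(K)=0$ for $n\geqslant N+\max(\vcd(K)+j+a,0)$.
\end{proof}

\subsection{}\label{num:R}
It remains to describe the first step of the filtration. We have $\cC_{-1}=\Perf(R)$, where $R=\End(\one)$ is connective with $\pi_0R=GW(k)$, and $\cC'_{-1}=\Perf(\Z)$. The functors $M$ and $r$ induce the rank and the signature
\begin{align}
GW(k)\to S:=\Z\times C(Y,\Z).
\end{align}
Let $\bar R$ be the image of this map. A map of connective ring spectra is a \textbf{nilpotent extension} if on $\pi_0$ it is surjective with nilpotent kernel.

\begin{lemma}\label{lm:GW}
Let $c=\max(\vcd(k),1)$ and $\fc=2^cS$. Then $R\to\bar R$ is a nilpotent extension and a rational equivalence. Moreover $\fc\subset\bar R$, and the rank $\bar R/\fc\to\F_2$ is a nilpotent extension.
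\end{lemma}
\begin{proof}
By Pfister's local-global principle, the kernel of $GW(k)\to\bar R$ is the torsion subgroup of $I(k)$. It is nilpotent because $I^{c+1}(k)$ is torsion-free. The ring $R\otimes\Q$ is discrete by \eqref{eq:dec}. This proves the first claim.

Let $\varphi\in C(Y,\Z)$. For large $n$ the function $2^n\varphi$ is the signature of an element of $I^n(k)$ (\cite[\S33]{EKM}). As $I^n(k)=2^{n-c}I^c(k)$, we get $(0,2^c\varphi)\in\bar R$. Since also $1\in\bar R$, we have $\fc\subset\bar R$. Finally, the kernel of $\bar R\to\F_2$ lies in $2S$.
\end{proof}

\section{Constructibility}\label{sec:cons}

In this section we show that $M$ and $r$ detect constructibility. We first treat fields, by descending along the filtration, and then pass to a general base.

\begin{definition}\label{def:bounded}
An object of $\SH(X)$ is \textbf{bounded} if, for some $a\geqslant0$, it lies in the subcategory generated under colimits and extensions by the $U\{j\}[n]$ with $U$ smooth over $X$ and $j,n\geqslant-a$.
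\end{definition}

Bounded objects form a thick subcategory which contains $\SH_c(X)$ and is stable under pullback.

\subsection{}\label{num:nak}
We need a form of Nakayama's lemma. Let $M:\mathcal A\to\mathcal A'$ be a colimit-preserving functor of presentable stable categories. Let $\cP$ be a set of compact generators of $\mathcal A$, closed under finite sums, such that $M(\cP)$ is a set of compact generators of $\mathcal A'$. Assume that
\begin{enumerate}
\item the mapping spectra in $\cP$ and in $M(\cP)$ are connective;
\item $M$ is surjective on their $\pi_0$, say with kernel $\fJ$;
\item for each $P\in\cP$ there is $n$ with $\fJ^n(P,-)=0$.
\end{enumerate}
For $N\in\mathcal A$ let $H_n(N)$ be the functor $P\mapsto\Hom(P[n],N)$. Call $N$ $a$-connective if $H_n(N)=0$ for $n<a$, and use the same terms in $\mathcal A'$. Base change along a nilpotent extension of ring spectra is an example.

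\begin{lemma}\label{lm:nak}
Let $N\in\mathcal A$ be $a$-connective for some $a$. If $M(N)$ is zero, or compact, then so is $N$.
\end{lemma}
\begin{proof}
The object $N$ is built from cells $P[n]$ with $n\geqslant a$. Hence $M(N)$ is $a$-connective and $H_a(M(N))=H_a(N)/H_a(N)\fJ$. By \ref{num:nak}(3), an additive functor $H$ on $\cP^{\mathrm{op}}$ with $H=H\fJ$ is zero. So if $M(N)=0$, then all $H_n(N)$ vanish by induction on $n$, and $N=0$.

Suppose that $M(N)$ is compact. Then $H_a(M(N))$ is finitely generated. There is also $b\geqslant a$ such that $M(N)$ has no nonzero map to a $(b+1)$-connective object. We argue by induction on $b-a$. Lifting generators gives a map $f:P[a]\to N$. The cokernel $H$ of $H_a(f)$ satisfies $H=H\fJ$, so the cofiber of $f$ is $(a+1)$-connective.

If $b>a$, the induction hypothesis applies to this cofiber with the pair $(a+1,b)$. If $b=a$, then $M(f)$ has a section, which defines an idempotent of $M(P)$. It lifts to an idempotent $e$ of $P$, because $\fJ(P,P)$ is nilpotent. The map $eP[a]\to N$ becomes an isomorphism under $M$. By the first part it is an isomorphism.
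\end{proof}

In the next two statements, $k$ is as in Section~\ref{sec:filt} and we take $J=\mathbb N$.

\begin{lemma}\label{lm:support}
Let $E\in\SH(k)$ be effective and bounded below for the homotopy $t$-structure, and let $d\geqslant-1$. If $M(E)\in\cN'_d$, then $E\in\cN_d$.
\end{lemma}
\begin{proof}
The spectrum $B=L_dE$ is effective. It is bounded below by Lemma~\ref{lm:loc}, and $L'_dM(B)=0$. Suppose $B\neq0$. After a shift, $B$ is connective and $F=\pi_0(B)\neq0$. By \ref{num:recall}(2), $B$ is very effective and $F_0\neq0$. By Lemma~\ref{lm:loc}, $F$ is $d$-local and $F=\eta F$.

Choose $j\geqslant0$ and $K=k(U)$ such that $F_{-j}(K)\neq0$, with $e=\dim U$ minimal. Then $F$ is $(e-1)$-local. For $e\geqslant1$ this is Lemma~\ref{lm:orth}(2), and for $e=0$ it holds because $F$ is $d$-local. Hence
\[F_{-j}(K)=\Hom(U\{j\},F),\]
and this group is killed by some $\theta^N$ by Lemma~\ref{lm:theta}. For large $n$, Lemma~\ref{lm:div} gives
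\[F_{-j}(K)=\eta^nF_{n-j}(K)\subset\theta^NF_{-j}(K)=0,\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:field}
Let $E\in\SH(k)$ be bounded. If $M(E)$ and $r(E)$ are constructible, then so is $E$. If they are zero, then so is $E$.
\end{proposition}
The second assertion also follows from \cite{Ba2}.
\begin{proof}
After a twist, $E$ is effective and bounded below. The compact effective motive $M(E)$ lies in some $\cC'_d$, so $E\in\cN_d$ by Lemma~\ref{lm:support}. If $M(E)=0$ we can take $d=-1$. We argue by induction on $d$.

Let $d=-1$. Then $E$ is a bounded below $R$-module. Put $N=E\otimes_R\bar R$; all tensor products are derived. By Lemmas~\ref{lm:GW} and~\ref{lm:nak} it suffices to show that $N$ is perfect, or zero. By assumption $N\otimes_{\bar R}S$ is so, and hence so are $N\otimes_{\bar R}S/\fc$ and $N\otimes_{\bar R}\F_2$. The same two lemmas then show that $N\otimes_{\bar R}\bar R/\fc$ is so. Now
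\begin{align}\label{eq:conductor}
\bar R=S\times_{S/\fc}\bar R/\fc
\end{align}
is a homotopy pullback. So the mapping spectrum from $N$ to any $\bar R$-module is the pullback of the three mapping spectra obtained by base change. It therefore commutes with sums in the second variable, or vanishes.

Let $d\geqslant0$. By Proposition~\ref{prop:key} with $a=0$, the functor $\cN_d/\cN_{d-1}\to\cN'_d/\cN'_{d-1}$ satisfies the assumptions of \ref{num:nak}. By Lemmas~\ref{lm:orth} and~\ref{lm:loc}, the image of $E$ is bounded below in the sense of \ref{num:nak}. So this image is compact by Lemma~\ref{lm:nak}. By \cite[Theorem 2.1]{Nee} there are $C\in\cC_d$ and a map $C\to E\oplus E[1]$ whose cofiber lies in $\cN_{d-1}$. This cofiber is effective and bounded below, and has constructible images under $M$ and $r$. By induction it is constructible, hence so is $E$.
\end{proof}

\begin{theorem}\label{th:cons}
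Let $X$ be a scheme such that $\vcd(k(x))<\infty$ for all $x\in X$. Then $E\in\SH(X)$ is constructible if and only if the following conditions hold:
\begin{enumerate}
\item $E$ is bounded;
\item $M(E)\in\DM(X)$ is constructible;
\item there is a finite stratification of $X_r$ by locally closed constructible subsets, on each of which $r(E)$ is the constant sheaf attached to a perfect complex of abelian groups.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 2.10]{Jin}, condition (3) means that $r(E)\in D_c(X_r,\Z)$. So the conditions are necessary, and they are stable under pullback. For the converse, by localization and noetherian induction we may assume $X$ integral. It is then enough to find a nonempty open subscheme on which $E$ is constructible.

By Proposition~\ref{prop:field}, the restriction of $E$ to the generic point $\xi$ is constructible. By continuity there are a nonempty open $U$, an object $C\in\SH_c(U)$ and a map $C\to E_{|U}$ which is an isomorphism at $\xi$. Its cofiber $E'$ is bounded. The objects $M(E')$ and $r(E')$ are constructible and vanish at $\xi$, so they vanish after shrinking $U$. Then $E'$ vanishes at every point of $U$ by Proposition~\ref{prop:field}. The pullbacks to the points are jointly conservative (\cite[Proposition B.3]{BH}), so $E'=0$.
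\end{proof}

\begin{remark}
Neither boundedness nor the assumption on the residue fields can be dropped. Over $\mathbb C$, the spectrum $\one[\eta^{-1}]$ is nonzero and is killed by $M$ and $r$. Over $\mathbb C(t_1,t_2,\dots)$, the same is true of the colimit of copies of $\one$ along the maps $\langle t_i\rangle-1$, which is bounded. These two spectra are not constructible. Otherwise they would descend to a finitely generated field, and they would vanish by continuity and Proposition~\ref{prop:field}.
\end{remark}

\section{$K$-theory and Grothendieck groups}\label{sec:K}

In this section we make no assumption on cohomological dimension.

\subsection{}\label{num:local}
We first explain the reduction to fields. Call a presheaf of abelian groups $F$ on schemes \textbf{pointwise} if
\begin{enumerate}
\item $F(X)\to F(U)\oplus F(Z)$ is bijective for every closed subscheme $Z$ with complement $U$;
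\item $\colim_UF(U)\to F(k(X))$ is bijective for $X$ integral, where $U$ runs over the nonempty open subschemes.
\end{enumerate}
By noetherian induction, a section of such a presheaf is zero if it vanishes on all residue fields. Likewise, a map of such presheaves is injective, or surjective, if it is so on all fields.

Let $\mathbb E$ be a localizing invariant with values in spectra which is \textbf{finitary}, that is, commutes with filtered colimits. By \ref{num:conv}, the presheaves $\pi_n\mathbb E(\mathcal T_c(-))$ are pointwise, and their values on a field are the colimits of their values on its finitely generated subfields. The same then holds for the homotopy groups of the total fiber of $\mathbb E$ on \eqref{eq:square}.

\subsection{}\label{num:adm}
Call a finitary localizing invariant \textbf{admissible} if it inverts every nilpotent extension of connective ring spectra which is a rational equivalence. There are two sources of examples.
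\begin{enumerate}
\item An invariant is truncating if $\mathbb E(A)\simeq\mathbb E(\pi_0A)$ for connective $A$. It then inverts all nilpotent extensions (\cite[\S3]{LT}). So finitary truncating invariants are admissible. An example is the homotopy $K$-theory $KH(-\otimes\Z)$.
\item The invariant $K\otimes\Q$ is admissible. Indeed, by Goodwillie's theorem the relative rational $K$-theory of a nilpotent extension is, up to a shift, the relative cyclic homology of its rationalization (\cite{Goo}; see \cite{DGM} for ring spectra).
\end{enumerate}
Consider a Milnor square of rings $A=A_1\times_{A_{12}}A_2$. By the main theorem of \cite{LT}, there is a ring spectrum $A'$ over $A_{12}$, with underlying spectrum $A_1\otimes^L_AA_2$, such that
\[\mathbb E(A)\simeq\mathbb E(A_1)\times_{\mathbb E(A')}\mathbb E(A_2).\]
We have $\pi_0A'=A_{12}$. Hence an admissible invariant takes the Milnor square to a cartesian square whenever $A_1\otimes^L_AA_2$ is rationally zero.

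\begin{proposition}\label{prop:unit}
Let $k$ be as in Section~\ref{sec:filt}, and consider the square
\begin{align}\label{eq:unit}
\begin{CD}
\Perf(R) @>>> \SH_c(k)\\
@VVV @VVMV\\
\Perf(\Z) @>>> \DM_c(k).
\end{CD}
\end{align}
Every admissible invariant takes it to a cartesian square. In $K$-theory, the map from the left vertical fiber to the right vertical fiber is bijective on $\pi_n$ for $n<0$ and surjective on $\pi_0$.
\end{proposition}
\begin{proof}
Take $J=\Z$, so that $\SH_c(k)=\bigcup\cC_d$ and $\DM_c(k)=\bigcup\cC'_d$. Let $\mathbb E$ be a finitary localizing invariant. The cofiber of the map between the vertical fibers has an exhaustive increasing filtration. Its graded pieces are the fibers of
\begin{align}\label{eq:graded}
\mathbb E(\cC_d/\cC_{d-1})\to\mathbb E(\cC'_d/\cC'_{d-1}),\qquad d\geqslant0.
\end{align}
The map \eqref{eq:graded} is the filtered colimit of the maps $\mathbb E(\End P)\to\mathbb E(\End M(P))$. Here $P$ runs over the sums of finite sets of generators, and endomorphisms are taken in the quotient categories.

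By Proposition~\ref{prop:key}, each $\End P\to\End M(P)$ is a nilpotent extension of connective ring spectra and a rational equivalence. This proves the first claim. A nilpotent extension induces bijections on $K_n$ for $n\leqslant0$ and a surjection on $K_1$ (\cite[Theorem 9.53]{BGT}, \cite[Chapter III]{Wei}). So for $\mathbb E=K$ the graded pieces are $1$-connective, which proves the second claim.
\end{proof}

\begin{theorem}\label{th:square}
For every scheme $X$, every admissible invariant takes the square \eqref{eq:square} to a cartesian square.
\end{theorem}
\begin{proof}
By \ref{num:local} we may assume that $X$ is the spectrum of a field $k$ finitely generated over $\Q$, so that $\vcd(k)<\infty$. By Proposition~\ref{prop:unit} it suffices to treat the composite of \eqref{eq:unit} and \eqref{eq:square}. This composite is obtained by taking perfect modules in the square
\begin{align}
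\begin{CD}
R @>>> C(Y,\Z)\\
@VVV @VVV\\
\Z @>>> C(Y,\F_2).
\end{CD}
\end{align}
Let $S'=\Z\times_{C(Y,\F_2)}C(Y,\Z)$. This is a Milnor square, and $S'\otimes\Q=\Q\times C(Y,\Q)$. By \ref{num:adm} an admissible invariant $\mathbb E$ takes it to a cartesian square. It remains to see that $\mathbb E$ inverts the two maps $R\to\bar R\to S'$.

For the first map this is Lemma~\ref{lm:GW}. For the second, $\fc$ is an ideal of both $\bar R$ and $S'$. So we have a Milnor square
\[\bar R=S'\times_{S'/\fc}\bar R/\fc\]
in which $\bar R/\fc$ is torsion, and \ref{num:adm} applies again. The rings $\bar R/\fc$ and $S'/\fc$ are both nilpotent extensions of $\F_2$, the latter with kernel $2S/\fc$. Hence $\mathbb E(\bar R/\fc)\simeq\mathbb E(S'/\fc)$, and so $\mathbb E(\bar R)\simeq\mathbb E(S')$.
\end{proof}

\begin{corollary}\label{cor:KQ}
For every scheme $X$ and every $n\geqslant1$, the functors $M$ and $r$ induce an isomorphism
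\begin{align}
K_n(\SH_c(X))_\Q\simeq K_n(\DM_c(X))_\Q\oplus\Cons(X_r,K_n(\Z)_\Q).
\end{align}
The last summand is $\Cons(X_r,\Q)$ for $n=5,9,13,\dots$ and is zero otherwise.
\end{corollary}
\begin{proof}
We have $K_0(D_c(X_r,\Z))=\Cons(X_r,\Z)$ by \cite[Corollary 2.15]{Jin}. So the tensor product gives a map
\begin{align}
\Cons(X_r,\Z)\otimes K_n(\Lambda)\to K_n(D_c(X_r,\Lambda)).
\end{align}
It is bijective for fields, because $C(Y,\Lambda)$ is a filtered colimit of finite powers of $\Lambda$. By \ref{num:local} it is always bijective. Now use the long exact sequence given by Theorem~\ref{th:square}, together with $K_n(\F_2)_\Q=0$ for $n\geqslant1$. The last sentence is Borel's computation of $K_*(\Z)_\Q$ (\cite[IV.1.18]{Wei}).
\end{proof}

\subsection{}\label{num:alg}
We now pass to integral statements. Recall that $\Alg(X_r)$ consists of the $\varphi\in\Cons(X_r,\Z)$ whose restriction to the orderings of $k(x)$ is the signature of an element of $W(k(x))$, for every $x\in X$. This is a pointwise presheaf of rings. Indeed $\Cons(X_r,\Z)$ is pointwise, and a diagonal form over the generic point extends to an open subscheme. Hence $X\mapsto\Pic(\Alg(X_r))$ is pointwise too.

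Put $G(X)=\Pic(\pi_0\End(\one_X))$. An invertible module over $\pi_0\End(\one_X)$ defines a direct summand of some $\one_X^{\oplus n}$. Together with the real \'etale realization, this gives homomorphisms
\begin{align}\label{eq:zigzag}
\Pic(\Alg(X_r))\leftarrow G(X)\to K_0(\SH_c(X))^\times.
\end{align}
For a field $k$ the left map is bijective. Indeed $\Pic(GW(k))=\Pic(W(k))$, since $GW(k)=\Z\times_{\F_2}W(k)$. If $k$ has an ordering, the kernel of the signature on $W(k)$ is a nil ideal. If not, $W(k)$ is local and both groups vanish.

Replace $G(X)$ by $\colim\prod_iG(X_i)$, where the colimit runs over the finite partitions of $X$ into reduced locally closed subschemes $X_i$. The new presheaf is pointwise and has the same values on fields. The maps \eqref{eq:zigzag} extend to it, and the left one becomes bijective for all $X$. So every $\mathcal L\in\Pic(\Alg(X_r))$ has a natural class $[\mathcal L]\in K_0(\SH_c(X))$.

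\begin{theorem}\label{th:K0}
For every scheme $X$, the map $K_n(\SH_c(X))\to K_n(\DM_c(X))$ is bijective for $n<0$, and
\begin{align}
\Pic(\Alg(X_r))\xrightarrow{\ \mathcal L\mapsto[\mathcal L]-1\ }K_0(\SH_c(X))\xrightarrow{\ M\ }K_0(\DM_c(X))\to0
\end{align}
is an exact sequence of abelian groups.
\end{theorem}
\begin{proof}
By \ref{num:local}, all the assertions, including the additivity of the first map, can be checked over a field $k$ finitely generated over $\Q$. By Proposition~\ref{prop:unit} it is enough to show that the fiber of $K(R)\to K(\Z)$ is connective, and that $\mathcal L\mapsto[\mathcal L]-1$ identifies $\Pic(GW(k))$ with its $\pi_0$.

The map $K_1(R)\to K_1(\Z)=\{\pm1\}$ is surjective. By Lemma~\ref{lm:GW} we have $K_n(R)=K_n(\bar R)$ for $n\leqslant0$, and $\Pic(GW(k))=\Pic(\bar R)$. Consider the Mayer--Vietoris sequence of the Milnor square \eqref{eq:conductor} (\cite[III.4.3]{Wei}). The rings $S$, $S/\fc$ and $\bar R/\fc$ are nilpotent extensions of filtered colimits of regular rings, so they have no negative $K$-groups. The map $K_0(S)\to K_0(S/\fc)$ is bijective. Hence $K_n(\bar R)=0$ for $n<0$.

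The ring $\bar R$ has no nontrivial idempotent, because rank and signatures have the same parity. It is a filtered union of finite $\Z$-algebras, which have dimension $1$. So $K_0(\bar R)=\Z\oplus\Pic(\bar R)$, as required.
\end{proof}

\begin{lemma}\label{lm:pic}
The group $\Pic(\Alg(X_r))$ is $2$-primary torsion. Let $s\geqslant2$, and suppose that $2^s$ kills the cokernel of the signature for every residue field of $X$. Then $\Pic(\Alg(X_r))$ is killed by $2^{s-2}$.
\end{lemma}
\begin{proof}
Write $C=\Cons(X_r,\Z)$. The assumption says that $2^sC\subset\Alg(X_r)$. The ring $C$ is a filtered colimit of finite powers of $\Z$, and $\Alg(X_r)/2^sC$ has dimension $\leqslant0$. So both have trivial Picard group. By Milnor patching, $\Pic(\Alg(X_r))$ is a quotient of
\begin{align}
(C/2^sC)^\times/C^\times=\Cons\bigl(X_r,(\Z/2^s)^\times/\{\pm1\}\bigr),
\end{align}
which is killed by $2^{s-2}$. The first claim can be checked on finitely generated fields, and for these such an $s$ exists by Lemma~\ref{lm:GW}.
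\end{proof}

\begin{corollary}\label{cor:chow}
Let $X$ be separated of finite type over a field $k$ of characteristic $0$. Then $M$ induces a surjection
\begin{align}
K_0(\SH_c(X))\to K_0^\oplus(\CHM(X,\Z))
\end{align}
with $2$-primary torsion kernel. If $\dim X\leqslant d$, the kernel is killed by $2^{\max(d-2,0)}$ when $k$ is real closed, and by $2^{\max(d-1,0)}$ when $k$ is a number field.
\end{corollary}
\begin{proof}
The category $\DM_c(X)$ is that of constructible cdh-motives (\cite{CD2}). It has a bounded Chow weight structure whose heart is $\CHM(X,\Z)$, and $K_0(\DM_c(X))=K_0^\oplus(\CHM(X,\Z))$ (\cite{BI}). By Br\"ocker's bounds on the stability index (\cite{Bro}), the cokernel of the signature is killed by $2^d$ for a field of transcendence degree $\leqslant d$ over a real closed field. It is killed by $2^{d+1}$ for a field of transcendence degree $\leqslant d$ over $\Q$. Now apply Theorem~\ref{th:K0} and Lemma~\ref{lm:pic}.
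\end{proof}

\subsection{}
We finish with the image of the real \'etale realization. For a constructible sheaf of spectra or of complexes $F$ on $X_r$, let $\chi(F)\in\Cons(X_r,\Z)$ be the function sending a point to the Euler characteristic of the stalk.

\begin{theorem}\label{th:lift}
Let $X$ be a scheme. An object $F\in\SH_c(X_r)$ is isomorphic to $E[\rho^{-1}]$ for some $E\in\SH_c(X)$ if and only if $\chi(F)\in\Alg(X_r)$.
\end{theorem}
\begin{proof}
The kernel of $\SH(X)\to\SH(X)[\rho^{-1}]$ is generated by the cofibers of $\rho$ on compact objects. By \cite[Theorem 2.1]{Nee}, the essential image of $\SH_c(X)$ is therefore a dense triangulated subcategory of $\SH_c(X_r)$. By \cite[Theorem 2.1]{Tho}, $F$ belongs to it if and only if $[F]$ comes from $K_0(\SH_c(X))$. The map $\chi$ identifies $K_0(\SH_c(X_r))$ with $\Cons(X_r,\Z)$ (\cite[Remark 2.16]{Jin}). So we must show that the image of $K_0(\SH_c(X))$ in $\Cons(X_r,\Z)$ is $\Alg(X_r)$.

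By \ref{num:local} we may assume that $X$ is the spectrum of a field $k$. Every $E\in\SH_c(k)$ is then dualizable. Since the realization is monoidal, $\chi(E[\rho^{-1}])$ is the signature of the trace of $\mathrm{id}_E$, which is an element of $GW(k)$. Conversely, for $a\in k^\times$ the scheme $\operatorname{Spec}k[t]/(t^2-a)$ gives the function $1+\operatorname{sgn}(a)$. Together with $1$, these functions generate the group of signatures.
\end{proof}

\begin{corollary}
For every $N\in\DM_c(X)$, the image of $N$ in $D_c(X_r,\F_2)$ has algebraically constructible local Euler--Poincar\'e index.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:K0} we have $[N]=[M(E)]$ for some $E\in\SH_c(X)$. By the commutativity of \eqref{eq:square}, the index in question is $\chi(r(E))$. It lies in $\Alg(X_r)$ by Theorem~\ref{th:lift}.
\end{proof}

\begin{thebibliography}{DGM}

\bibitem[AH]{AH} A. Asok, C. Haesemeyer, \emph{The $0$-th stable $\mathbb A^1$-homotopy sheaf and quadratic zero cycles}, arXiv:1108.3854.

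\bibitem[Ba1]{Ba1} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).

\bibitem[Ba2]{Ba2} T. Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. 167 (2018).

\bibitem[Ba3]{Ba3} T. Bachmann, \emph{The generalized slices of Hermitian $K$-theory}, J. Topol. 10 (2017).

\bibitem[BH]{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem[Bei]{Bei} A. Beilinson, \emph{Remarks on $n$-motives and correspondences at the generic point}, in Motives, polylogarithms and Hodge theory, Part I, International Press, 2002.

\bibitem[BGT]{BGT} A. Blumberg, D. Gepner, G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem[Bo1]{Bo1} M. Bondarko, \emph{Motivically functorial coniveau spectral sequences; direct summands of cohomology of function fields}, Doc. Math., Extra volume Suslin (2010).

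\bibitem[Bo2]{Bo2} M. Bondarko, \emph{On infinite effectivity of motivic spectra and the vanishing of their motives}, arXiv:1602.04477.

\bibitem[BI]{BI} M. Bondarko, M. Ivanov, \emph{On Chow weight structures for cdh-motives with integral coefficients}, St. Petersburg Math. J. 27 (2016).

\bibitem[Br\"o]{Bro} L. Br\"ocker, \emph{Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern}, Math. Ann. 210 (1974).

\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CD2]{CD2} D.-C. Cisinski, F. D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra volume Merkurjev (2015).

\bibitem[D\'eg]{Deg} F. D\'eglise, \emph{Orientable homotopy modules}, Amer. J. Math. 135 (2013).

\bibitem[DGM]{DGM} B. Dundas, T. Goodwillie, R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

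\bibitem[EKM]{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem[ES]{ES} E. Elmanto, V. Sosnilo, \emph{On nilpotent extensions of $\infty$-categories and the cyclotomic trace}, arXiv:2010.09155.

\bibitem[Goo]{Goo} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).

\bibitem[Jin]{Jin} F. Jin, \emph{On some finiteness results in real \'etale cohomology}, arXiv, 2020.

\bibitem[LT]{LT} M. Land, G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem[MP]{MP} C. McCrory, A. Parusi\'nski, \emph{Algebraically constructible functions}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem[Mo1]{Mo1} F. Morel, \emph{An introduction to $\mathbb A^1$-homotopy theory}, ICTP Lecture Notes 15 (2004).

\bibitem[Mo2]{Mo2} F. Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. 79 (2004).

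\bibitem[Mo3]{Mo3} F. Morel, \emph{$\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Nee]{Nee} A. Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996).

\bibitem[R\"on]{Ron} O. R\"ondigs, \emph{The Grothendieck ring of varieties and algebraic $K$-theory of spaces}, arXiv:1611.09327.

\bibitem[R\O]{RO} O. R\"ondigs, P. A. \O stv\ae r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008).

\bibitem[Tho]{Tho} R. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997).

\bibitem[Wei]{Wei} C. Weibel, \emph{The $K$-book}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
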